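\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}{Question}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title{Cut points, transitivity and periodic points on continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acosta, Hern\'andez-Guti\'errez, Naghmouchi and Oprocha proved that a dendrite map has dense periodic points and a terminal periodic decomposition if some cut point has a dense orbit. We replace the dendrite by an arbitrary continuum $X$, and the cut point by a finite separating set $F$ of points with dense orbits. Suppose that $F$ is a single point, or that the map has no irrational rotation as a factor. We prove that the map has positive entropy and is not minimal, that it is relatively mixing if $X$ is locally connected at one point with dense orbit, and that its periodic points are dense if $X$ contains a dendrite with nonempty interior. In particular, no continuum with a cut point admits a minimal map. The topological assumptions cannot be dropped: even on a regular curve, a map may have a cut point with dense orbit and no periodic point. We also construct a mixing dendrite map with zero entropy and only one periodic point.
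\end{abstract}
\maketitle

\section{Introduction}

In dimension one, a single dense orbit often forces a great deal of additional structure. By a theorem of Blokh \cite{Blokh}, a transitive map of a connected graph is either an irrational rotation of the circle, or it has dense periodic points and positive entropy and is mixing up to a periodic decomposition. Dirb\'ak, Snoha and \v{S}pitalsk\'y \cite{DSS} extended this dichotomy to all continua with a free interval. A shorter proof of its main part was recently given by Kwietniak and Wierzbowski \cite{KW}, who ask on which continua such results remain valid.

On dendrites the dichotomy fails. A transitive dendrite map may be weakly mixing without being mixing \cite{HM}, it may have zero entropy \cite{BFK}, and it may have a single periodic point and no terminal periodic decomposition \cite{Spi}. The positive result in this setting is due to Acosta, Hern\'andez-Guti\'errez, Naghmouchi and Oprocha \cite[Theorem~3.5 and Corollary~4.4]{AHNO}: if a \emph{cut point} of the dendrite has a dense orbit, then periodic points are dense and a terminal decomposition exists.

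The assumptions of \cite{DSS} and \cite{AHNO} have something in common. In both cases the space is separated by finitely many points with dense orbits: two points of the free interval, or one cut point. We show that this property is what drives the dynamics.

\begin{thm}\label{main}
Let $X$ be a continuum, let $f\colon X\to X$ be continuous, and suppose that a finite set $F$ of points with dense orbits separates $X$. Assume that $F$ is a single point, or that no irrational rotation of the circle is a factor of $f$. Then:
\begin{enumerate}[(i)]
\item $f$ has positive topological entropy and is not minimal;
\item if $X$ is locally connected at some point with dense orbit, then $f$ has a terminal periodic decomposition $(D_0,\dots,D_{m-1})$, and $f^m$ is mixing on each $D_i$;
\item if $X$ contains a dendrite with nonempty interior, then the periodic points of $f$ are dense in $X$. If $X$ is a dendrite, then the periodic cut points are dense.
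\end{enumerate}
\end{thm}

When $X$ is a dendrite and $F$ is one point, the theorem contains the two results of \cite{AHNO} quoted above, and adds positive entropy, mixing and density of periodic cut points. (Mixing is obtained in \cite[Theorem~4.6]{AHNO} with density of periodic cut points as an extra assumption.) For the spaces in (iii), the only exceptional map is the rotation itself. This gives a dichotomy which covers both dendrites and continua with a free interval (Corollary~\ref{cor:dich}).

Part (i) needs no local assumption and no bound on the dimension. It shows that a continuum with a cut point admits no minimal map, invertible or not, and that a minimal map of a continuum with a finite separating set has an irrational rotation as a factor. The closest result we know is that of Daghar \cite{Dag}, by which the circle is the only nondegenerate finitely Suslinian continuum with a minimal map.

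One would like to have all three conclusions on every continuum. In Section~\ref{sec:examples} we show that this is false, even when $F$ is one point. Conclusion (ii) fails on some continua that are not locally connected, and (iii) fails on a regular curve, where there may be no periodic point at all. In Section~\ref{sec:endpoints} we show that the assumption on $F$ cannot be replaced by mixing, which answers \cite[Question~1.3]{AHNO}, and that it is not enough for $F$ to separate $X$ locally. We do not know whether finiteness can be relaxed.

\begin{que}
Does Theorem~\ref{main}(i) hold when $F$ is a countable closed set?
\end{que}

The proof starts in Section~\ref{sec:entropy}, where itineraries give a factor of $f$ acting on a regular curve. For one cut point this is the kind of quotient used by Bandt and Keller \cite{BK} and by Baldwin \cite{Bal} to model dendrite Julia sets. We prove that the factor is either a group rotation or positively continuum-wise expansive in the sense of Kato \cite{Kato}, whose entropy argument then applies. Section~\ref{sec:periodic} treats periodic points and Section~\ref{sec:mixing} treats mixing.

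\section{Preliminaries}

All maps are continuous unless stated otherwise, and all metrics are denoted by $d$. We write $\overline A$ and $\partial A$ for the closure and the boundary of $A$.

\subsection{Continua}
A \emph{continuum} is a nonempty compact connected metric space. A set $F$ \emph{separates} a continuum $X$ if $X\setminus F$ is disconnected, and $x$ is a \emph{cut point} if $\set{x}$ separates $X$. We say that $X$ is \emph{locally connected at} $x$ if $x$ has arbitrarily small connected neighborhoods. A \emph{regular curve} is a continuum with a base of open sets with finite boundaries. A \emph{dendrite} is a locally connected continuum containing no simple closed curve. A \emph{free interval} is an open subset homeomorphic to $(0,1)$.

The following facts can be found in \cite{Nad}. The subcontinua of a continuum form a compact space in the Hausdorff metric. Every nondegenerate continuum has a point which is not a cut point. If a continuum $K$ contains $y$ and is not contained in the open ball $B(y,r)$, then the closed ball of radius $r$ about $y$ contains a subcontinuum of $K$ of diameter at least $r$ (boundary bumping).

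Dendrites are regular curves, regular curves are locally connected, and subcontinua of dendrites are dendrites. Two distinct points $a,b$ of a dendrite are joined by a unique arc $[a,b]$. This arc lies in every connected set containing $a$ and $b$, and its points other than $a,b$ are cut points. A point of a nondegenerate dendrite which is not a cut point is an \emph{endpoint}, that is, it has arbitrarily small neighborhoods with one-point boundary. A dendrite with finitely many endpoints is a tree. An inverse limit of trees with monotone bonding maps is a dendrite.

\subsection{Dynamical systems}
Let $f\colon X\to X$ be a map of a compact metric space without isolated points. A point is \emph{transitive} if its orbit is dense, and $f$ is \emph{transitive} if it has such a point. In that case $f$ is onto, every transitive point $x$ has $\omega$-limit set $\omega_f(x)=X$, and images and preimages of transitive points are transitive. For nonempty open sets $U,V$ and a point $x$ we put
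$$
N_f(U,V)=\set{n\ge0: f^n(U)\cap V\ne\emptyset},\qquad N_f(x,V)=\set{n\ge 0: f^n(x)\in V}.
$$
The map $f$ is \emph{totally transitive} if all its iterates are transitive. Then a transitive point of $f$ is transitive for every $f^k$. The map is \emph{weakly mixing} if $f\times f$ is transitive, or equivalently if every $N_f(U,V)$ contains arbitrarily long blocks of consecutive integers \cite{Fur}. It is \emph{mixing} if every $N_f(U,V)$ is cofinite, and \emph{minimal} if all points are transitive.

All iterates of a minimal map of a continuum are minimal, because the minimal sets of $f^k$ form a finite partition of $X$ into closed sets. A minimal equicontinuous homeomorphism is conjugate to a rotation of a compact abelian group. Topological entropy, denoted $\htop$, does not increase under factor maps.

A \emph{regular periodic decomposition} for a transitive map $f$ is a cover $(D_0,\dots,D_{m-1})$ of $X$ by regular closed sets with pairwise nowhere dense intersections, such that $f(D_i)=D_{i+1\ (\mathrm{mod}\ m)}$. It is \emph{terminal} if its length $m$ is maximal. The set $\bigcup_{i\ne j}D_i\cap D_j$ is closed, invariant and nowhere dense. So a transitive point of $f$ lies in exactly one $D_i$, and it is transitive for $f^m|_{D_i}$. By \cite[Theorem~3.1]{Banks}, a decomposition is terminal if and only if $f^m$ is totally transitive on each $D_i$. We call $f$ \emph{relatively mixing} if it has a decomposition with $f^m$ mixing on each $D_i$.

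We use two further results. The second is needed only in Corollary~\ref{cor:dich}.

\begin{thm}[Naghmouchi \cite{Nag}]\label{thm:nag}
Every $\omega$-limit set of a homeomorphism of a regular curve is a minimal set.
\end{thm}

\begin{thm}[{\cite[Theorem C]{DSS}}]\label{thm:dss}
A transitive map of a continuum with a free interval either is conjugate to an irrational rotation of the circle, or is relatively mixing and has positive entropy and dense periodic points.
\end{thm}

\section{Separating sets and entropy}\label{sec:entropy}

In this section $X$ is a continuum, $f\colon X\to X$ is a map, and $F$ is a finite set of transitive points which separates $X$. We write $\sigma$ for the shift on $\Omega=\set{0,1}^{\set{0,1,2,\dots}}$.

\begin{lem}\label{lem:factor}
There is a factor map $\pi\colon(X,f)\to(Y,g)$ with the following properties.
\begin{enumerate}[(a)]
\item $Y$ is a nondegenerate regular curve and $g$ is finite-to-one.
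\item For every $\eta>0$ there is $M$ with the following property. If $K\subset X$ is a continuum and $\diam\pi(K)\ge\eta$, then $f^i(K)\cap F\neq\emptyset$ for some $0\le i<M$. If $L\subset Y$ is a continuum and $\diam L\ge\eta$, then $g^i(L)\cap\pi(F)\ne\emptyset$ for some $0\le i<M$.
\item If $F$ is a single point, then $Y$ has a cut point.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X\setminus F=A_0\cup A_1$ with $A_0,A_1$ disjoint, nonempty and open. If a point of $F$ is not in $\overline{A_a}$, we move it from $F$ to $A_{1-a}$, which remains open. So we may assume that $F=\overline{A_0}\cap\overline{A_1}$. This set is nonempty because $X$ is connected. For $y\in X$ let
$$
\iota(y)=\set{\alpha\in\Omega: f^n(y)\in\overline{A_{\alpha_n}}\text{ for all }n\ge0}.
$$
The set $\Gamma=\set{(y,\alpha):\alpha\in\iota(y)}$ is compact and $\sigma(\iota(y))=\iota(f(y))$. Hence $\Sigma=\bigcup_{y}\iota(y)$ is closed and shift invariant. Two elements of $\iota(y)$ can differ at coordinate $n$ only if $f^n(y)\in F$. Points of $F$ are not periodic, so this happens for at most $\#F$ values of $n$.

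We claim that for $x\in F$ no $\tau\in\iota(x)$ is eventually periodic. Suppose that $\tau$ has eventual period $k$, and put $X_i=\omega_{f^k}(f^i(x))$ for $0\le i<k$. These closed sets cover $X$, they satisfy $f(X_i)\subset X_{i+1\ (\mathrm{mod}\ k)}$, and each lies in $\overline{A_0}$ or in $\overline{A_1}$. Suppose that exactly $m$ of the indices $i$ satisfy $x\in X_i$. The points lying in $X_i$ for at least $m$ indices form a closed invariant set containing $x$, and this set is therefore $X$. A small neighborhood of $x$ misses every $X_i$ which does not contain $x$, so it is contained in every $X_i$ which does. Thus it misses $A_0$ or $A_1$. This contradicts $x\in\overline{A_0}\cap\overline{A_1}$ and proves the claim.

Let $\sim$ be the smallest equivalence relation on $\Sigma$ for which each $\iota(y)$ lies in a single class. Any two equivalent sequences agree from some coordinate on. More precisely, the elements of a class $C$ agree outside
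$$
T(C)=\set{n\ge0: f^n(y)\in F\text{ for some $y$ with }\iota(y)\subset C}.
$$
Suppose that $f^n(y)=f^{n'}(y')=x\in F$, where $\iota(y)\cup\iota(y')\subset C$. For $\alpha\in C$ and $\tau\in\iota(x)$, both $\sigma^n\alpha$ and $\sigma^{n'}\alpha$ agree with $\tau$ from some coordinate on. By the claim, $n=n'$. Therefore $\#T(C)\le\#F$ and every class is finite.

If $n\in T(C)$, then $C$ meets the finite set $\sigma^{-n}(\bigcup_{x\in F}\iota(x))$. So for each $n$ only finitely many classes have $n\in T(C)$, and for each $\eps>0$ only finitely many classes have diameter greater than $\eps$. Hence $\sim$ is closed and $Y=\Sigma/{\sim}$ is compact and metrizable. Let $q\colon\Sigma\to Y$ be the quotient map. The shift induces a map $g\colon Y\to Y$, which is finite-to-one because $\sigma$ and $q$ are. Let $\pi(y)$ be the class containing $\iota(y)$. The graph of $\pi$ is a continuous image of $\Gamma$, so $\pi$ is continuous. It is onto and $\pi f=g\pi$. By the claim and the finiteness of classes, the points of $\pi(F)$ have infinite orbits. Thus $Y$ is a nondegenerate continuum.

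For a word $w$ of length $M$, let $Y_w$ be the $q$-image of the set of sequences in $\Sigma$ beginning with $w$. These closed sets cover $Y$, and their diameters tend uniformly to $0$ as $M\to\infty$. A class $C$ lying in two of them has some $i<M$ in $T(C)$. So such classes form a finite set $S_M\subset\bigcup_{i<M}g^{-i}(\pi(F))$. The union of the sets $Y_w$ containing a given point is a neighborhood of that point with boundary in $S_M$. This proves (a).

For (b), choose $M$ so that $\diam Y_w<\eta$ for all words of length $M$. The continuum $L$ is not contained in one $Y_w$, so it meets $S_M$. If $f^i(K)$ missed $F$ for all $i<M$, then each of these continua would lie in $A_0$ or in $A_1$, and $\pi(K)$ would lie in one $Y_w$.

Finally, let $F=\set{x}$. Taking $M=1$ we get $Y=Y_0\cup Y_1$ and $Y_0\cap Y_1\subset\set{\pi(x)}$. The orbit of $x$ visits both $A_0$ and $A_1$ infinitely often, so $Y_0$ and $Y_1$ are infinite. Hence $\pi(x)$ is a cut point of $Y$.
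\end{proof}

We fix this factor. Note that $g$ maps nondegenerate continua to nondegenerate continua, and that $\pi$ is injective on the orbit of every transitive point.

\begin{lem}\label{lem:dich}
At least one of the following holds.
\begin{enumerate}[(A)]
\item $g$ is conjugate to a minimal rotation of a compact abelian group.
\item There is $\delta>0$ such that for every $\eta>0$ there is $n_\eta$ with $\diam g^n(L)\ge\delta$ for all $n\ge n_\eta$ and all continua $L\subset Y$ with $\diam L\ge\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that there is $c>0$ such that every nondegenerate continuum $L\subset Y$ has $\diam g^n(L)>c$ for some $n\ge0$. Applying this to $g(L)$, we may take $n\ge1$. By compactness of the family of continua with $\diam L\ge\eta$, on this family we may take $1\le n\le n_\eta$ for some $n_\eta$. So the times at which $\diam g^n(L)>c$ form an infinite sequence which starts no later than $n_\eta$ and has gaps at most $n_c$. Choose $\delta>0$ such that $\diam A<\delta$ implies $\diam g^i(A)\le c$ for $0\le i\le n_c$. Then (B) holds.

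Otherwise, for every $\eps>0$ there is a nondegenerate continuum $L$ with $\diam g^n(L)\le\eps$ for all $n\ge0$. By Lemma~\ref{lem:factor}(b), $g^n(L)$ meets $\pi(F)$ for infinitely many $n$. Hence some $z\in\pi(F)$ lies in $g^n(L)\cap g^{n+k}(L)$ with $k\ge1$. Replacing $L$ by $g^{n+k}(L)$, we may assume that $z,g^k(z)\in L$. Then $d(g^j(z),g^{j+k}(z))\le\eps$ for all $j\ge 0$. Since $z$ is transitive,
$$
d(y,g^k(y))\le\eps\qquad\text{for all }y\in Y.
$$
So $g(y)=g(y')$ implies $d(y,y')\le2\eps$. As $\eps$ is arbitrary, $g$ is a homeomorphism. It is minimal by Theorem~\ref{thm:nag}.

Now fix $\eps$ and the corresponding $L,z,k$. The map $g$ has no periodic points, so $\eta=\min_y d(y,g^k(y))$ is positive, and $\diam g^n(L)\ge\eta$ for all $n$. Let $M$ be given by Lemma~\ref{lem:factor}(b). Then $g^n(L)$ meets the finite set $P=\bigcup_{i=1}^Mg^i(\pi(F))$ for every $n\ge M$. It follows that the closed sets
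$$
\set{y\in Y: d(g^j(y),g^j(p))\le\eps\text{ for all }j\ge0},\qquad p\in P,
$$
cover $\set{g^n(z):n\ge M}$, and therefore cover $Y$. One of them contains a nonempty open set, and every orbit enters this open set. So each point of $Y$ has a neighborhood all of whose iterates have diameter at most $2\eps$. Thus $g$ is equicontinuous and (A) holds.
\end{proof}

The next theorem is part (i) of Theorem~\ref{main}.

\begin{thm}\label{thm:entropy}
Under the assumptions of Theorem~\ref{main}, alternative \textup{(B)} holds, $\htop(f)>0$, and $f$ is not minimal.
\end{thm}

\begin{proof}
Suppose that (A) holds. A nontrivial character maps the connected group $Y$ onto the circle, so $f$ has an irrational rotation as a factor. Also $Y$ is homogeneous and has a non-cut point, so it has no cut point, and $\#F>1$ by Lemma~\ref{lem:factor}(c). This contradicts the assumptions. Hence (B) holds, and in particular $\diam Y\ge\delta$.

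The entropy estimate follows \cite{Kato}. Put $G=g^n$ with $n=\max\set{1,n_{\delta/4}}$. By boundary bumping, every continuum $L$ with $\diam L\ge\delta$ contains continua $L^0,L^1$ of diameter at least $\delta/4$ with $\dist(L^0,L^1)\ge\delta/2$. Both $G(L^0)$ and $G(L^1)$ again have diameter at least $\delta$. For finite words $w$ and $a\in\set{0,1}$, define $L_\emptyset=Y$ and $L_{wa}=G((L_w)^a)$. By compactness, for each $\alpha\in\Omega$ there is a point $y_\alpha$ with
$$
G^i(y_\alpha)\in(L_{\alpha_0\dots\alpha_{i-1}})^{\alpha_i}\qquad\text{for all }i\ge0.
$$
If $\alpha$ and $\beta$ first differ at $i$, then $d(G^i(y_\alpha),G^i(y_\beta))\ge\delta/2$. So $\htop(G)\ge\log2$ and $\htop(f)\ge\htop(g)>0$.

A fixed open ball of radius $\delta/4$ misses $L^0$ or $L^1$ for every $L$. So we can choose $\alpha$ inductively such that the $G$-orbit of $y_\alpha$ avoids this ball. Thus $G$ is not minimal, and hence neither $g$ nor $f$ is minimal.
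\end{proof}

\begin{cor}
A continuum with a cut point admits no minimal map. If a continuum is separated by a finite set, then each of its minimal maps has an irrational rotation as a factor.
\end{cor}

Call a continuum $K\subset X$ \emph{essential} if $\pi(K)$ is nondegenerate. The next lemma is the basis of the following two sections.

\begin{lem}\label{lem:hit}
Under the assumptions of Theorem~\ref{main}, there are $\delta>0$ and a finite set $E\subset X$ of transitive points such that, for every essential continuum $K$ and all sufficiently large $n$,
$$
\diam\pi(f^n(K))\ge\delta\qquad\text{and}\qquad f^n(K)\cap E\ne\emptyset.
$$
\end{lem}

\begin{proof}
Take $\delta$ from (B), take $M$ from Lemma~\ref{lem:factor}(b) for $\eta=\delta$, and put $E=\bigcup_{i=1}^Mf^i(F)$. For large $n$ we have $\diam\pi(f^{n}(K))\ge\delta$. Then $f^{n+i}(K)$ meets $F$ for some $0\le i<M$, so $f^{n+M}(K)$ meets $E$.
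\end{proof}

\section{Density of periodic points}\label{sec:periodic}

We need a covering relation for arcs which need not be free. For arcs $I,J\subset X$, we say that $I$ \emph{covers} $J$ if there are $n\ge1$ and a function $s\colon J\to I$ such that $f^n(s(y))=y$ for all $y\in J$, and $s$ preserves or reverses the natural orders of the arcs. We do not require $s$ to be continuous. This relation is transitive, and if $I$ covers $J$ then it covers every subarc of $J$.

\begin{lem}\label{lem:cover}
Let $I\subset X$ be an arc.
\begin{enumerate}[(a)]
\item Let $I'\subset I$ be a subarc with ends $u,v$, and let $n\ge1$. If $f^n(I')$ lies in a dendrite $D\subset X$ and $f^n(u)\ne f^n(v)$, then $I$ covers the arc $[f^n(u),f^n(v)]$ of $D$.
\item If $I$ covers itself, then it contains a periodic point.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Order $I'$ from $u$ to $v$. For $y\in[f^n(u),f^n(v)]$, let $s(y)$ be the first point of $I'$ mapped to $y$ by $f^n$. Suppose that $y$ lies between $f^n(u)$ and $y'$. The image of the part of $I'$ from $u$ to $s(y')$ is connected, so it contains $y$. Hence $s(y)\le s(y')$.

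(b) Identify $I$ with $[0,1]$. The function $s\circ s$ is nondecreasing, so it fixes the point $p=\sup\set{t: s(s(t))\ge t}$. Then $f^{2n}(p)=f^{2n}(s(s(p)))=p$.
\end{proof}

We can now prove part (iii) of Theorem~\ref{main}.

\begin{thm}\label{thm:per}
Under the assumptions of Theorem~\ref{main}, let $D\subset X$ be a dendrite whose interior $W$ in $X$ is nonempty. Then every nonempty open subset of $W$ contains a periodic point which is a cut point of $D$, and periodic points are dense in $X$.
\end{thm}

\begin{proof}
Let $\delta$ and $E$ be as in Lemma~\ref{lem:hit}, and let $V\subset W$ be nonempty and open. Since $D$ is a regular curve, there is a nonempty connected open set $U$ with $\overline U\subset V$, with $\partial U$ finite, and with $\diam\pi(\overline U)<\delta$.

The orbit of each $z\in E$ visits $U$ infinitely often, and $\pi$ is injective on this orbit. So we can choose $j(z)\ge0$ such that $z'=f^{j(z)}(z)$ lies in $U$ and $\pi(z')\notin\pi(\partial U)$. Then
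$$
\mathcal A=\set{[z',b]: z\in E,\ b\in\partial U}
$$
is a nonempty finite family of essential arcs contained in $\overline U$.

Every essential arc $I$ covers a member of $\mathcal A$. Indeed, for large $n$ the set $f^n(I)$ contains some $z\in E$. With $m=n+j(z)$ we have $z'\in f^m(I)$ and $\diam\pi(f^m(I))\ge\delta$, so $f^m(I)\not\subset\overline U$. Hence $I$ has a subarc whose image under $f^m$ runs from $z'$ to $\partial U$ inside $\overline U\subset D$, and Lemma~\ref{lem:cover}(a) applies.

For each $J\in\mathcal A$, choose an essential subarc $I_J\subset J$ containing neither end of $J$. It covers some $\varphi(J)\in\mathcal A$, and therefore it covers $I_{\varphi(J)}$. The map $\varphi$ of the finite set $\mathcal A$ has a periodic element $J$. Then $I_J$ covers itself, so it contains a periodic point. This point lies in $V$ and is a cut point of $D$.

The closure of the set of periodic points is invariant and contains $W$. In particular it contains a transitive point, so it equals $X$.
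\end{proof}

\section{Periodic decompositions and mixing}\label{sec:mixing}

The following criterion makes no use of connectedness.

\begin{lem}\label{lem:mix}
Let $f$ be a map of a compact metric space $X$ without isolated points, and let $E=\set{z_1,\dots,z_r}$ be a set of transitive points. Assume that
\begin{equation}\label{eq:hit}
\text{for each nonempty open $U$, }\ f^n(U)\cap E\ne\emptyset\ \text{ for all large $n$}.
\end{equation}
Then $f$ has a terminal decomposition $(D_0,\dots,D_{m-1})$ with $m\le r$, and $f^m$ is mixing on each $D_i$.
\end{lem}

\begin{proof}
All open sets in this proof are nonempty. Given a regular periodic decomposition, apply \eqref{eq:hit} to the interior of $D_0$. It shows that every $D_i$ meets $E$. Each point of $E$ lies in only one $D_i$, so the length is at most $r$, and a terminal decomposition exists. The totally transitive map $f^m|_{D_i}$ satisfies the assumptions of the lemma with the set $E\cap D_i$. So we may assume that $f$ is totally transitive, and we must prove that it is mixing.

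\emph{Step 1: $f$ is weakly mixing.} We claim that there is $k\in\set{1,\dots,r}$ such that for every open $U$,
\begin{equation}\label{eq:twice}
f^n(U)\cap f^{n+k}(U)\cap E\ne\emptyset\quad\text{for some }n\ge0.
\end{equation}
Otherwise, for each $k$ choose an open set $U_k$ for which \eqref{eq:twice} fails. A small neighborhood $U$ of a transitive point satisfies $f^{i_k}(U)\subset U_k$ for suitable $i_1,\dots,i_r$. By \eqref{eq:hit} and the pigeonhole principle, $U$ satisfies \eqref{eq:twice} with some $k\le r$ and some $n\ge\max(i_1,\dots,i_r)$. Then $U_k$ satisfies it with $n-i_k$, a contradiction.

Put $G=f^k$. Given $U$, take $n$ and a point $z$ in the intersection \eqref{eq:twice}. By total transitivity there is $j\ge0$ such that $f^j(z)\in U$ and $k$ divides $n+j$. Then $l=(n+j)/k$ and $l+1$ both belong to $N_G(U,U)$. This is a known criterion for weak mixing (cf.\ \cite{HY}), and we recall the argument.

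Assume that every set $N_G(U,V)$ contains $t$ consecutive integers, which is true for $t=1$. Given $U$, take $l$ as above and put $U'=U\cap G^{-l}(U)$ and $V'=U\cap G^{-l-1}(U)$. If $s\in N_G(U',V')$, then $s,s+1\in N_G(U,U)$. So every $N_G(U,U)$ contains $t+1$ consecutive integers. The same holds for $N_G(U,V)$, which contains $N_G(U'',U'')+i$ whenever $U''=U\cap G^{-i}(V)$ is nonempty. By induction $G$ is weakly mixing, and hence so is $f$.

\emph{Step 2: if $z$ is transitive and $U,V,W$ are open, then $N_f(z,W)\cap N_f(U,V)\ne\emptyset$.} Choose $j_i$ with $f^{j_i}(z_i)\in V$. We construct nonnegative integers $M$, $s_i$, $b_i$ such that
$$
s_i+b_i=M+j_i\ \ (1\le i\le r),\qquad
U'=\bigcap_{i}f^{-s_i}(U)\ne\emptyset,\qquad W'=\bigcap_if^{-b_i}(W)\ne\emptyset.
$$
For the first index take $M=s_1=0$ and $b_1=j_1$. Suppose that the indices below $i$ have been treated, giving $M$, $U'$ and $W'$. By weak mixing there is
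$$
t\in N_f(W,W')\cap N_f\bigl(U',f^{-(M+j_i)}(U)\bigr).
$$
Put $s_i=M+t+j_i$ and $b_i=0$, and then add $t$ to $M$ and to each of $b_1,\dots,b_{i-1}$. The equations now hold for all indices up to $i$. The new intersections are $U'\cap f^{-s_i}(U)$ and $W\cap f^{-t}(W')$, and both are nonempty. This completes the construction.

Choose $n$ with $f^n(z)\in W'$, so large that $f^{n+M}(y)=z_i$ for some $y\in U'$ and some $i$. Then $f^{n+b_i}(z)\in W$. Moreover $f^{s_i}(y)\in U$ and
$$
f^{n+b_i}(f^{s_i}(y))=f^{n+M+j_i}(y)=f^{j_i}(z_i)\in V.
$$
So $n+b_i$ lies in both sets.

\emph{Step 3: $f$ is mixing.} Let $U,V$ be open and put $U_0=X$. By Step 2 we can choose successively
$$
k_i\in N_f(z_i,V)\cap N_f(U_{i-1},U),\qquad U_i=U_{i-1}\cap f^{-k_i}(U)\ne\emptyset\qquad(1\le i\le r).
$$
For every large $n$ there are $y\in U_r$ and $i$ with $f^n(y)=z_i$. Then $f^{k_i}(y)\in U$ and $f^n(f^{k_i}(y))=f^{k_i}(z_i)\in V$. Hence $n\in N_f(U,V)$.
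\end{proof}

The next theorem is part (ii), and completes the proof of Theorem~\ref{main}.

\begin{thm}\label{thm:mix}
Under the assumptions of Theorem~\ref{main}, if $X$ is locally connected at a transitive point $z$, then $f$ is relatively mixing.
\end{thm}

\begin{proof}
Let $U$ be nonempty and open. Choose $i$ with $f^i(z)\in U$, and a continuum $K$ which is a neighborhood of $z$ and satisfies $f^i(K)\subset U$. Since $K$ contains infinitely many points of the orbit of $z$, it is essential. By Lemma~\ref{lem:hit}, $f^{n}(U)\supset f^{n+i}(K)$ meets $E$ for all large $n$. Now apply Lemma~\ref{lem:mix}.
\end{proof}

\begin{cor}\label{cor:dich}
Let $X$ be a continuum containing a dendrite with nonempty interior, and let $f\colon X\to X$ be a map such that a finite set of transitive points separates $X$. Then either $f$ is conjugate to an irrational rotation of the circle, or $f$ is relatively mixing and has positive entropy and dense periodic points.
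\end{cor}

\begin{proof}
Let $D$ be the dendrite, $W$ its interior and $F$ the separating set. The set $W$ contains transitive points, and $X$ is locally connected at each of them. If $f$ has no irrational rotation factor, Theorem~\ref{main} gives the second alternative.

So assume that $f$ has such a factor. Then it has no periodic points, and by Theorem~\ref{thm:per} no cut point of $X$ is transitive. We show that $X$ has a free interval, so that Theorem~\ref{thm:dss} finishes the proof.

Suppose that $W$ contains an endpoint of $D$. This point has a closed neighborhood $B\subset W$ with one-point boundary. Then $B$ is a dendrite and its cut points are cut points of $X$. Since $B$ contains two points of a dense orbit, it contains an essential arc. Shortening this arc, we obtain an essential arc $I$ consisting of cut points of $X$. By Lemma~\ref{lem:factor}(b) some iterate of $I$ meets $F$, so $I$ contains a transitive point. This is a contradiction.

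Thus $W$ contains no endpoint of $D$. Take a nonempty connected open set $U$ with finite boundary and $\overline U\subset W$. All endpoints of the dendrite $\overline U$ lie in $\partial U$, so $\overline U$ is a tree and $U$ contains a free interval.
\end{proof}

\section{Transitive cut points without periodic points}\label{sec:examples}

Our first example shows that dendrites cannot be replaced by regular curves in Theorem~\ref{main}(iii). The idea is to split the interval into $k$ sheets near a periodic orbit of the tent map, and to permute the sheets cyclically.

\begin{thm}
There are a regular curve $X$ and a map $f\colon X\to X$ which has a transitive cut point and no periodic points.
\end{thm}

\begin{proof}
Let $T(t)=1-|2t-1|$ be the tent map of $[0,1]$, and let $t_0$ be a transitive point of $T$. Let $(O_k)_{k\ge1}$ be a sequence of periodic orbits of $T$ in which every periodic orbit occurs infinitely often. Put $\rho_k(t)=\dist(t,O_k)$. Since $1/2\notin O_k$, we can choose $0<r_k<\rho_k(t_0)$ so small that $U_k=\set{t:\rho_k(t)<r_k}$ has Lebesgue measure less than $2^{-k}$, and $\rho_k(T(t))=2\rho_k(t)$ whenever $\rho_k(t)\le r_k$. Let $\varphi_k=\max\set{0,r_k-\rho_k}$ and
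$$
Z=\set{(t,z_1,z_2,\dots)\in[0,1]\times\mathbb C\times\mathbb C\times\cdots:\ (z_k)^k=\varphi_k(t)^k\text{ for all }k}.
$$
This set is compact in the product topology. Define $f\colon Z\to Z$ by $f(t,z_1,z_2,\dots)=(T(t),z_1',z_2',\dots)$, where
$$
z_k'=\begin{cases}
e^{2\pi i/k}\,z_k\,\varphi_k(T(t))/\varphi_k(t)&\text{if }\rho_k(t)\le r_k/2,\\
\varphi_k(T(t))&\text{if }\rho_k(t)\ge r_k/2.
\end{cases}
$$
Both formulas give $0$ when $\rho_k(t)=r_k/2$, so $f$ is continuous.

If $(t,z_1,z_2,\dots)$ had period $n$, then $t\in O_k$ for infinitely many $k$. For each such $k$ the coordinate $z_k$ is nonzero and is multiplied by $e^{2\pi i/k}$ at every step, so $k$ divides $n$. This is impossible, and $f$ has no periodic points.

The only point of $Z$ over $t_0$ is $x=(t_0,0,0,\dots)$. It is recurrent, because $t_0$ is recurrent and $Z$ is compact. Let $X$ be the closure of its orbit. Then $X$ is invariant and projects onto $[0,1]$, and $X\setminus\set{x}$ is disconnected.

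We check that $X$ is connected. Let $p_j$ be the projection onto the coordinates $(t,z_1,\dots,z_j)$, and let $f_j$ be the map induced by $f$ on $p_j(Z)$. Take a nondegenerate closed interval $I\ni t_0$ disjoint from $U_1,\dots,U_j$. The part of $p_j(Z)$ over $I$ is the arc $\hat I=I\times\set{0}$, so $\hat I\subset p_j(X)$. For all large $n$ we have $T^n(I)=[0,1]$. Then $f_j^n(\hat I)$ is a subcontinuum of $p_j(X)$ containing both $p_j(x)$ and $p_j(f^n(x))$. The union of these continua is connected and dense in $p_j(X)$. So every $p_j(X)$ is connected, and hence $X$ is a continuum with cut point $x$.

It remains to see that $X$ is regular. By the Borel--Cantelli lemma, almost every $t$ lies in only finitely many $U_k$, and the fiber of $Z$ over such a $t$ is finite. Fix $y=(t,z_1,z_2,\dots)\in X$ and $j\ge1$. Over $t$, the coordinates numbered $1,\dots,j$ take finitely many values. Choose a small open ball $Q\subset\mathbb C^j$ about $(z_1,\dots,z_j)$ whose boundary contains none of them. If $a<t<b$ are close to $t$, then $p_j(Z)$ misses $[a,b]\times\partial Q$. We may choose $a,b$ with finite or empty fibers. Then $X\cap p_j^{-1}((a,b)\times Q)$ has finite boundary in $X$, and such sets form a base at $y$.
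\end{proof}

On arbitrary continua, a transitive cut point puts no restriction on the transitive factors.

\begin{thm}\label{thm:ext}
Every transitive map $h$ of a nondegenerate continuum $Z$ is a factor of a map of a continuum with a transitive cut point.
\end{thm}

\begin{proof}
Let $z_0$ be a transitive point of $h$. For a cylinder $C\subset\Omega$ and a nonempty open $V\subset Z$, the set of $\tau$ such that $(\sigma^n\tau,h^{n+1}(z_0))\in C\times V$ for some $n$ is open and dense. By Baire's theorem we can choose $\tau$ such that $(\tau,h(z_0))$ is transitive for $\sigma\times h$.

In $\Omega\times Z$, identify $(w0\tau,z)$ with $(w1\tau,z)$ whenever $w$ is a finite, possibly empty, word and $h^{|w|}(z)=z_0$. As $\tau$ is not periodic, this is an equivalence relation whose classes have at most two points. It is closed, since it is closed for each fixed $w$ and the identified pairs approach the diagonal as $|w|\to\infty$. It is also respected by $\sigma\times h$. We obtain a map $f$ of the compact metrizable quotient $X$, and $h$ is a factor of $f$.

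The class $x$ of $(0\tau,z_0)$ is transitive. The images of $\set{\alpha_0=0}\times Z$ and $\set{\alpha_0=1}\times Z$ are closed, cover $X$, and meet only at $x$. So $x$ is a cut point, provided that $X$ is connected.

The preimage of a clopen subset of $X$ has the form $C\times Z$ with $C\subset\Omega$ clopen. Since $h$ is onto, $w0\tau\in C$ if and only if $w1\tau\in C$, for every $w$. If membership in $C$ is determined by the first $n\ge1$ symbols, then taking $|w|=n-1$ shows that it is determined by the first $n-1$. Hence $C$ is empty or equal to $\Omega$.
\end{proof}

If $h$ is an irrational rotation, the map obtained in Theorem~\ref{thm:ext} is not relatively mixing. So local connectedness cannot be omitted from Theorem~\ref{main}(ii).

\section{Mixing without a transitive cut point}\label{sec:endpoints}

The following example answers \cite[Question~1.3]{AHNO}. The idea of restricting return times on a dendrite comes from \cite{HM} and \cite{BFK}, where the resulting maps are weakly mixing but not mixing.

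\begin{thm}\label{thm:sparse}
There is a mixing dendrite map with zero entropy and exactly one periodic point.
\end{thm}

\begin{proof}
Call a set of nonnegative integers \emph{sparse} if, for every $k\ge0$, it has at most $k+1$ elements in each block of $2^k$ consecutive integers. Subsets and translates of sparse sets are sparse. If $S,S'$ are finite and sparse, then $S\cup(S'+n)$ is sparse for all large $n$.

Let $(q_n)_{n\ge1}$ be a dense sequence in $(0,1]$. Let $D$ be the set of sequences $y=(y_i)_{i\ge0}$ in $[0,1]$ such that $\supp y=\set{i:y_i\ne0}$ is sparse, and $y_i=q_{j-i}$ whenever $i<j$ are consecutive elements of $\supp y$. Give $D$ the product topology. The shift $\sigma$ maps $D$ into itself.

Let $r_n$ replace all coordinates with index at least $n$ by $0$, and put $D_n=r_n(D)\subset D$. A sequence belongs to $D$ if and only if its image under $r_n$ belongs to $D_n$ for every $n$. If $y\in D_{n+1}$ and $y_n\ne0$, then $r_n(y)$ is determined by $\supp y$, while $y_n\in(0,1]$ is arbitrary. So $D_0=\set{0}$, and $D_{n+1}$ is obtained from $D_n$ by attaching finitely many arcs, each at one point. The map $r_n\colon D_{n+1}\to D_n$ collapses these arcs. Thus $D$ is an inverse limit of trees with monotone bonding maps, and hence a dendrite.

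Let $U,V\subset D$ be nonempty and open. Choose nonzero points $u\in U$ and $v\in V$ with finite supports, and put $a=\max\supp u$ and $b=\min\supp v$. Choose $c>a$ so large, and with $q_{c-a}$ so close to $u_a$, that $\supp u\cup\set{c}$ is sparse and $U$ contains every $y\in D$ beginning with
$$
(y_0,\dots,y_{c-1})=(u_0,\dots,u_{a-1},q_{c-a},0,\dots,0).
$$
For large $n$, extend this block by $y_c=q_{n+b-c}$, by $y_{n+i}=v_i$ for $i\ge0$, and by zeros elsewhere. Then $y\in U$ and $\sigma^n(y)=v$. So $\sigma|_D$ is mixing.

Every orbit visits $\set{y:y_0\ne0}$ with frequency zero. By the ergodic theorem, the only invariant probability measure is the Dirac measure at the zero sequence. So this is the only periodic point, and the entropy is zero by the variational principle.
\end{proof}

\begin{rem}
In this example, take a transitive point $y$ with $y_0\ne0$, and let $y'$ be obtained from $y$ by replacing $y_0$ with $0$. Then $\sigma(y)=\sigma(y')$, so $y'$ is transitive too. By Theorem~\ref{main}, both points are endpoints of $D$. Identifying them gives a continuum in which every point has a dendrite neighborhood. The induced map has zero entropy and one periodic point. The identified point is transitive and separates its small connected neighborhoods. Hence local separation is not sufficient in Theorem~\ref{main}.
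\end{rem}

\end{document}
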